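\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\sph}{\mathbb S^{d-1}}
\newcommand{\act}{\mathcal A}
\newcommand{\cont}{\mathcal C}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\title{\sc Entire Parabolic Minimizers\\ with Arbitrary Asymptotic Directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barutello, Terracini and Verzini proved that a smooth homogeneous potential has a parabolic Morse minimizer joining two non-degenerate global minima exactly when its degree of homogeneity takes a threshold value. We prove this for any two global minima of any continuous potential, which may also be singular on the sphere. For arbitrary asymptotic directions we give a necessary and sufficient condition for the existence of a minimizer whose angular kinetic energy is integrable; between local minima every minimizer is of this kind. Beyond local minima the codimension-one picture fails: in every dimension, an open set of potentials admits parabolic Morse minimizers. Finally, for potentials which are bounded on the sphere, the largest exponent with an entire minimizer is the largest one with a colliding Bolza minimizer.
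\end{abstract}

\section{Introduction}

We are concerned with the zero-energy motions of the anisotropic Kepler problem
\begin{equation}\label{eq:newton}
\ddot x=\nabla V(x),\qquad V(x)=\frac{V(s)}{r^{\alpha}},\qquad r=|x|,\quad s=\frac{x}{|x|}\in\sph,
\end{equation}
where $d\ge2$, $\alpha\in(0,2)$ and $V(0)=+\infty$. We study them through the action
\[
\act([t_1,t_2];x):=\int_{t_1}^{t_2}\Big(\frac12|\dot x|^2+V(x)\Big)\dd t,
\]
and the only standing assumption is that
\begin{center}
$V:\sph\to(0,+\infty]$ is continuous.
\end{center}
The value $+\infty$ allows for potentials of $N$-body type. We call $V$ \emph{finite} if it does not take this value on $\sph$. Throughout, $\xi^-$ and $\xi^+$ are points of $\sph$ with $V(\xi^\pm)<+\infty$.

\begin{definition}
A path $x\in H^1_{\rm loc}(\RR)$ with locally finite action is an \emph{entire minimizer} if
\begin{itemize}
\item $\min|x|>0$, and $|x(t)|\to+\infty$ as $t\to\pm\infty$;
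\item each compact arc of $x$ minimizes $\act$ among the paths, of any duration, with the same endpoints.
\end{itemize}
It is a \emph{parabolic Morse minimizer} (from $\xi^-$ to $\xi^+$) if moreover $s(t)\to\xi^\pm$ as $t\to\pm\infty$. It is \emph{fast} if $\int_{\RR}r^2|\dot s|^2\dd t<+\infty$.
\end{definition}

Such a path has zero energy, and it solves \eqref{eq:newton} wherever $V$ is finite and of class $\cont^1$. It avoids the origin, but the definition does not exclude that it meets other singularities of $V$.

The zero-energy homothetic motion from $\xi^-$ to the origin, followed by the one from the origin to $\xi^+$, has action
\[
h(\alpha):=\frac{2}{2-\alpha}\Big(\sqrt{2V(\xi^-)}+\sqrt{2V(\xi^+)}\Big).
\]
We say that the pair $(\xi^-,\xi^+)$ is \emph{inner} if no path from $\xi^-$ to $\xi^+$ has smaller action. Following Maderna \cite{Mad}, we say that $\xi$ is a \emph{minimizing configuration} if $V(\xi)<+\infty$ and the zero-energy homothetic motion from $0$ to $\xi$ has least action. Both properties persist when $\alpha$ decreases (see Section \ref{sec:bolza}). With the convention $\sup\emptyset=0$, they define two thresholds:
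\begin{align*}
\bar\alpha=\bar\alpha(\xi^-,\xi^+)&:=\sup\{\alpha\in(0,2):\ (\xi^-,\xi^+)\text{ is inner}\},\\
\hat\alpha=\hat\alpha(\xi^-,\xi^+)&:=\sup\{\alpha\in(0,2):\ \xi^-\text{ and }\xi^+\text{ are minimizing}\}.
\end{align*}
One always has $\bar\alpha\le\hat\alpha$, and $\hat\alpha=2$ if $\xi^\pm$ are global minimum points of $V|_{\sph}$.

Barutello, Terracini and Verzini \cite{BTV} considered the pairs $(V,\alpha)$ such that $V\in\cont^2(\sph)$ and $\xi^-\neq\xi^+$ are \emph{non-degenerate global} minima. Let $\mathrm{In}$ be the set of those $(V,\alpha)$ for which $(\xi^-,\xi^+)$ is inner, and $\mathrm{Out}$ its complement. Their main theorem says that a parabolic Morse minimizer exists exactly on $\Pi:=\partial\,\mathrm{In}\cap\partial\,\mathrm{Out}$, which is the graph of $\bar\alpha$. Our first result removes the non-degeneracy, the smoothness and the finiteness of $V$.

\begin{theorem}\label{thm:global}
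Let $\xi^-\ne\xi^+$ be global minimum points of $V|_{\sph}$. Then a parabolic Morse minimizer exists if and only if $\alpha=\bar\alpha$.

Moreover, on the space of all finite potentials with global minima at $\xi^\pm$, the threshold $\bar\alpha$ is continuous for the uniform norm. Hence in this space too a parabolic Morse minimizer exists if and only if $(V,\alpha)\in\Pi$.
\end{theorem}

The first assertion is a special case of a result which makes no assumption on $\xi^\pm$. Let $m(\alpha,\ve)$ be the infimum of the action of the paths from $\xi^-$ to $\xi^+$ with $\min|x|=\ve$. As in \cite[Section 6]{BTV}, we consider the renormalized level
\[
\gamma(\alpha):=\inf_{0<\ve\le1}\frac{m(\alpha,\ve)-h(\alpha)}{\ve^{(2-\alpha)/2}}\in[-\infty,+\infty].
\]

\begin{theorem}\label{thm:main}
For every $V$, $\xi^\pm$ and $\alpha\in(0,2)$ the following hold.
\begin{enumerate}
\item If $\alpha>\bar\alpha$, there is no parabolic Morse minimizer.
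\item A fast parabolic Morse minimizer exists if and only if
\begin{equation}\label{eq:slope}
\gamma(\alpha)=0\qquad\text{and}\qquad\liminf_{\alpha'\uparrow\alpha}\frac{\gamma(\alpha')}{\alpha-\alpha'}<+\infty.
\end{equation}
\item Condition \eqref{eq:slope} implies $\alpha=\bar\alpha$. If $\alpha<\hat\alpha$, it is equivalent to $\alpha=\bar\alpha$.
\item If $\xi^\pm$ are local minimum points of $V|_{\sph}$, every parabolic Morse minimizer is fast.
\end{enumerate}
\end{theorem}

Thus, between local minima, strict or not, \eqref{eq:slope} characterizes the existence of parabolic Morse minimizers, and it holds for at most one exponent. For other directions the behavior is different. We call an inner pair $(\xi^-,\xi^+)$ \emph{lowest} if, for the same $\alpha$, there is no inner pair $(\eta^-,\eta^+)$ with $V(\eta^-)\le V(\xi^-)$ and $V(\eta^+)\le V(\xi^+)$, one of the inequalities being strict.

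\begin{theorem}\label{thm:lowest}
Let $(\xi^-,\xi^+)$ be a lowest inner pair, and let $\xi^\pm$ be isolated among minimizing configurations (for instance, isolated critical points of $V\in\cont^1(\sph)$). Then a parabolic Morse minimizer exists if and only if either $\alpha=\bar\alpha$, or at least one of $\xi^\pm$ is not a local minimum point.
\end{theorem}

\begin{corollary}\label{cor:open}
If $V\in\cont^1(\sph)$ has exactly two critical points $\xi^\pm$, then a parabolic Morse minimizer joining them exists if and only if $\alpha\le\bar\alpha$. For every $d\ge 2$, the potential $V_0(s)=6+4s_d-s_d^2$ is of this kind, with $\bar\alpha=2-4/\sqrt5$. Given $0<\alpha_0<2-4/\sqrt5$, every $V$ close enough to $V_0$ in $\cont^2(\sph)$ admits a parabolic Morse minimizer for every $\alpha\in(0,\alpha_0]$.
\end{corollary}

Finally, we let the asymptotic directions be free. Let $\alpha^*$ be the supremum of $\bar\alpha(\xi^-,\xi^+)$ over all pairs, and $\alpha_\circ$ the supremum over pairs of local minimum points.

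\begin{theorem}\label{thm:free}
Let $V$ be finite. Then $\alpha^*<2$ and, for $\alpha\in(0,2)$:
\begin{enumerate}
\item some minimizer of $\act$ with fixed ends and fixed time has a collision at an interior time if and only if $\alpha\le\alpha^*$;
\item there is no entire minimizer if $\alpha>\alpha^*$, and there is one if $\alpha_\circ\le\alpha\le\alpha^*$.
\end{enumerate}
\end{theorem}

So $\alpha^*$, when positive, is the largest exponent which admits an entire minimizer. If $V|_{\sph}$ has a single local minimum point, then $\alpha_\circ=0$, and entire minimizers exist exactly when colliding Bolza minimizers do.

\begin{remark}
Neither implication of Theorem \ref{thm:global} extends to all pairs. The ``only if'' part fails by Corollary \ref{cor:open}. The ``if'' part fails already for non-degenerate local minima of a polynomial potential, by Proposition \ref{prop:examples}. That proposition also shows that one cannot drop the assumption $\alpha<\hat\alpha$ or the second condition in \eqref{eq:slope} from Theorem \ref{thm:main}, nor the word ``lowest'' from Theorem \ref{thm:lowest}. One question is not decided here: the existence, for $\alpha\le\bar\alpha$, of minimizers which are not fast, when the prescribed directions are neither both local minima nor covered by Theorem \ref{thm:lowest}.
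\end{remark}

Besides \cite{BTV}, the closest work is its planar sequel \cite{BTV2}. It treats non-degenerate global minima with a prescribed winding, which we do not consider, and relates the threshold to collisions in a sector. In the plane, Hu and Yu \cite{HY} related the Morse index of a zero-energy solution with any non-degenerate asymptotic directions to its oscillations; this does not decide global minimality. For the $N$-body problem, minimal parabolic half-lines were found by Maderna and Venturelli \cite{MV}; see \cite{PT,BPT,Wu} for recent developments. Da Luz and Maderna \cite{LM} showed that the absence of collisions rules out entire minimizers, and our non-existence statements for $\alpha>\bar\alpha$ and $\alpha>\alpha^*$ follow their idea. Montgomery \cite{Mon} viewed the zero-energy Jacobi metric as a cone and proved, for a class of potentials, that its minimizing geodesics avoid collisions exactly when action minimizers do. Part 1 of Theorem \ref{thm:free} is a version of this equivalence.

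From \cite{BTV} we take the obstacle problem, the comparison of different exponents and the rescaling at the pericenter. There, the asymptotic directions are controlled by decay estimates which need non-degeneracy. We observe instead that, in suitable variables, the renormalized level is a concave function of $(2-\alpha)^2$, whose slope bounds the angular kinetic energy of almost minimal paths. This is an instance of Struwe's monotonicity trick \cite{Str}. The proof of Theorem \ref{thm:lowest} is inspired by the perturbation of minimizing cones due to Hardt and Simon \cite{HS}.

Section \ref{sec:bolza} describes Bolza minimizers and their limits, and Section \ref{sec:level} contains the level estimates. Theorem \ref{thm:main} is proved in Section \ref{sec:fast}, and Theorems \ref{thm:lowest} and \ref{thm:free} in Section \ref{sec:lowest}. In Section \ref{sec:threshold} we characterize $\bar\alpha$ by a Hamilton--Jacobi inequality, complete the remaining proofs and give the examples. Some standard facts are proved in the appendix.

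\subsubsection*{Notations}
We write
\[
\beta:=\frac{2-\alpha}{2},\quad n(s):=\sqrt{2V(s)},\quad n_\pm:=n(\xi^\pm),\quad N:=n_-+n_+,\quad n_{\min}:=\min n,
\]
and we replace $x=rs$ by $y=Rs$, where $R:=r^\beta/\beta$. For $b>0$ and an absolutely continuous path $y$ we set
\[
|y'|_b:=\sqrt{R'^2+b^2R^2|s'|^2},\quad
L_b(y):=\int n(s)|y'|_b,\quad
E_b(y):=\int n(s)\frac{b^2R^2|s'|^2}{|y'|_b},
\]
the integrals being taken over $\{y\ne0,\ y'\ne0\}$. The infimum of $L_b$ over the paths from $y_1$ to $y_2$ is $D_b(y_1,y_2)$. A point $y=Rs$ is \emph{regular} if $R>0$ and $n(s)<+\infty$. The letter $C$ stands for various positive constants.

\section{Bolza Minimizers}\label{sec:bolza}

The function $D_b$ is a possibly infinite distance, homogeneous of degree one, and
\begin{equation}\label{eq:D}
n_{\min}R\le D_b(0,Rs)\le n(s)R,\qquad D_b\le D_{b'}\le\frac{b'}{b}D_b\quad\text{for }b\le b'.
\end{equation}
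The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item $D_b(y_1,y_2)$ and $D_b(0,y_1)$ are finite and jointly continuous for $b>0$ and $y_1,y_2$ regular.
\item If $b_k\to b>0$ and $y_k\to y$ uniformly, with bounded Lipschitz constants, then $L_b(y)\le\liminf L_{b_k}(y_k)$. Every finite distance is achieved.
\item $\act(x)\ge L_\beta(y)$, and a path of finite action gives equality exactly when it has zero energy. Every non-constant path of finite length has a zero-energy parameterization, for which $E_\beta(y)=\int r^2|\dot s|^2\dd t$.
\end{enumerate}
\end{lemma}

We say that $(\xi^-,\xi^+)$ is \emph{$b$-inner} if $D_b(\xi^-,\xi^+)=N$, and that $\xi$ is \emph{$b$-minimizing} if $D_b(0,\xi)=n(\xi)<+\infty$. For $b=\beta$ these are the notions of the Introduction. By \eqref{eq:D} they are closed conditions on $b$, which persist as $b$ increases. In particular, the pair is inner if and only if $\alpha\le\bar\alpha$. Global minimum points are always minimizing by \eqref{eq:D}, and the two points of an inner pair are distinct and minimizing by the triangle inequality.

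A \emph{geodesic} is a path each of whose compact arcs has finite length $L_\beta$, equal to the distance of its endpoints. Unless stated otherwise, its parameter $\sigma$ is such that $|y'|_\beta=1$. A \emph{line} is a geodesic $y:\RR\to\RR^d\setminus\{0\}$ with $R\to+\infty$ at both ends. By Lemma \ref{lem:basic}, an entire minimizer gives a line. Conversely, the zero-energy time is $\dd t=r^\alpha\dd\sigma/n(s)$, so a line gives an entire minimizer as soon as $n(s)$ is bounded for large $|\sigma|$. This is the case if $V$ is finite, or if $s\to\xi^\pm$.

The function $p$ below is McGehee's Lyapunov function $r^{\alpha/2}\dot r$ \cite{McG}. Its monotonicity requires no smoothness of $V$.

\begin{lemma}\label{lem:p}
Along a geodesic which avoids the origin, $n(s)R'$ agrees a.e.\ with a locally absolutely continuous function $p$, and
\begin{equation}\label{eq:p}
|p|\le n(s),\qquad (Rp)'=n(s),\qquad Rp'=n(s)\beta^2R^2|s'|^2\ge0.
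\end{equation}
In particular, the length of an arc is the increment of $Rp$, and $E_\beta=\int R\dd p$.
\end{lemma}

\begin{proof}
Let $\phi$ be smooth with compact support. Replacing $R$ by $Re^{\ve\phi}$ changes the length of an arc containing the support into
\[
\int n(s)e^{\ve\phi}\sqrt{1+2\ve RR'\phi'+\ve^2R^2\phi'^2}\dd\sigma .
\]
Since $n(s)$ is locally integrable, we may differentiate at $\ve=0$, and we find $\int n(s)(\phi+RR'\phi')=0$. This gives $(Rp)'=n(s)$, whence $Rp'=n(s)(1-R'^2)$. The inequality $|p|\le n(s)$ holds a.e., and then everywhere by continuity.
\end{proof}

We call \emph{branch} a geodesic arc on which $p>0$. There $R'>0$ a.e., so $R$ can be used as a parameter. With $w:=\beta R|\mathrm ds/\mathrm dR|$ we have, a.e.,
\begin{equation}\label{eq:branch}
n(s)=p\sqrt{1+w^2},\qquad R\frac{\mathrm dp}{\mathrm dR}=pw^2,\qquad\text{and}\qquad E_\beta=\int pw^2\dd R .
\end{equation}

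Suppose that, along a geodesic, $R$ attains its minimum at the interior point $\sigma=0$. Then $Rp\to0$ as $\sigma\to0$. Indeed, if $R(0)>0$ then $p(0)=0$, because $p$ has the sign of $R'$. If $R(0)=0$, this is the only zero of $R$. The limit of $Rp$ as $\sigma\downarrow0$ is then not positive, because $p$ is non-decreasing, and not negative, because otherwise $R$ would decrease from $0$; the case $\sigma\uparrow0$ is symmetric.

Hence, after reversing the parameter on $\sigma<0$, such a geodesic consists of two branches $(s^\pm(R),p^\pm(R))$, and the length of each up to the radius $R$ is $Rp^\pm(R)$. By homogeneity,
\begin{equation}\label{eq:two}
D_\beta(s^-(R),s^+(R))=p^-(R)+p^+(R).
\end{equation}

\begin{lemma}\label{lem:homothetic}
Let $\beta_k\to\beta$, and let $(s_k,p_k)$ be branches for $\beta_k$, defined on $[\rho_k,R_k]$ with $R_k/\rho_k\to+\infty$. Assume that $p_k(\rho_k)$ and $p_k(R_k)$ have the same limit $q\in(0,+\infty)$, and that $s_k(R_k)\to\eta$. Then $n(\eta)=q$ and $\eta$ is $\beta$-minimizing.
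\end{lemma}

\begin{proof}
Fix $M>1$ and let $I_k=[R_k/M,R_k]$. By \eqref{eq:branch} and the monotonicity of $p_k$,
\[
\int_{I_k}w_k^2\,\frac{\mathrm dR}{R}=\log\frac{p_k(R_k)}{p_k(R_k/M)}\to0 .
\]
By the Cauchy--Schwarz inequality the length $\beta_k^{-1}\int_{I_k}w_k\dd R/R$ of $s_k|_{I_k}$ tends to zero, so $\sup_{I_k}|s_k-\eta|\to0$. Evaluating the first identity in \eqref{eq:branch} at points of $I_k$ where $w_k\to0$, we get $n(\eta)=q$. Now Lemmata \ref{lem:basic} and \ref{lem:p} give
\[
D_\beta(\eta/M,\eta)=\lim_k\big[p_k(R_k)-p_k(R_k/M)/M\big]=q(1-1/M).
\]
Thus $D_\beta(0,\eta)\ge q(1-2/M)$ for every $M$.
\end{proof}

In particular, if a branch is defined for all large $R$ and $s(R)\to\xi$ with $n(\xi)<+\infty$, then $p$ is bounded by \eqref{eq:p}, and therefore
\begin{equation}\label{eq:plimit}
p(R)\uparrow n(\xi)\qquad\text{as }R\to+\infty.
\end{equation}

\begin{corollary}\label{cor:blow}
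Let $y$ be a line such that $q^\pm:=\lim_{R\to+\infty}p^\pm(R)$ are finite. Then every limit point $(\eta^-,\eta^+)$ of $(s^-(R),s^+(R))$ as $R\to+\infty$ is an inner pair, with $n(\eta^\pm)=q^\pm$. The same holds, with $R\to0$, for a geodesic having the origin as an interior point.
\end{corollary}

\begin{proof}
The limits $q^\pm$ are positive; in the second case this is because $Rp^\pm\ge n_{\min}R$. Lemma \ref{lem:homothetic} gives $n(\eta^\pm)=q^\pm$, and we can pass to the limit in \eqref{eq:two}.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $\beta_k\to\beta$, and let $y_k$ be paths with $|y_k'|_{\beta_k}=1$ and $\min|y_k|=|y_k(0)|=1$, whose endpoints $y_k^\pm$ tend to infinity. Assume that
\begin{enumerate}
\item for every $\sigma$, the arc of $y_k$ between $0$ and $\sigma$ has $L_{\beta_k}\le C|y_k(\sigma)|$;
\item $L_{\beta_k}(y_k)\le D_{\beta_k}(y_k^-,y_k^+)+o(1)$.
\end{enumerate}
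Then a subsequence converges locally uniformly on $\RR$ to a path which, up to reparameterization, is a line.
\end{lemma}

\begin{proof}
Since $|y_k(\sigma)|\le1+|\sigma|$, the domains exhaust $\RR$, and Ascoli's theorem gives a limit $y$ with $|y|\ge1$. By the first assumption $y$ has locally finite length and $n_{\min}|\sigma|\le C|y(\sigma)|$. Hence $y$ tends to infinity at both ends, and it has regular points for arbitrarily large $\pm\sigma$. The second assumption is inherited by all subarcs of $y_k$. By Lemma \ref{lem:basic}, $y$ is then minimal between any two of its regular points, and therefore on every compact interval.
\end{proof}

\section{Level Estimates}\label{sec:level}

A \emph{test path} is a path from $T\xi^-$ to $T\xi^+$, for some $T\ge1$, with $\min|y|=1$. We define
\[
g(b):=\inf\{L_b(y)-NT:\ y\text{ is a test path}\}.
\]
Rescaling with $T=\ve^{-\beta}$ shows that $\gamma(\alpha)=g(\beta)/\beta$. Thus \eqref{eq:slope} reads
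\begin{equation}\label{eq:slope2}
g(\beta)=0\qquad\text{and}\qquad\liminf_{b\downarrow\beta}\frac{g(b)}{b-\beta}<+\infty .
\end{equation}
Neither the test paths nor the term $NT$ depend on $b$. For a path of finite length, $L_b(y)$ is a concave function of $b^2$, and
\begin{equation}\label{eq:tangent}
L_{b'}(y)\le L_b(y)+\frac{b'^2-b^2}{2b^2}E_b(y)\qquad\text{for all }b,b'>0 .
\end{equation}
Consequently either $g\equiv+\infty$, or $g$ is a concave function of $b^2$ with values in $[-\infty,+\infty)$.

\begin{lemma}\label{lem:g}
\begin{enumerate}
\item If the pair is $b$-inner, then $g(b)\ge0$.
\item If $0\le g(b)<+\infty$, then the pair is $b$-inner.
\item If $\xi^\pm$ are $b$-minimizing and the pair is not $b$-inner, then $-N\le g(b)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from homogeneity. For the others, suppose that the pair is not $b$-inner, and let $y$ join $\xi^-$ to $\xi^+$ with $L_b(y)<N$. If $y$ avoids the origin, the test path $y/\min|y|$ shows that $g(b)<0$.

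Let $g(b)<+\infty$, so that there is a test path $y_0$ of finite length. If $y$ meets the origin, we modify it as follows. We keep its arcs before the first, and after the last, point with $R=\ve$. We connect them on the sphere $\{R=\ve\}$ by the radial projections of the first arc reversed, of $y_0$, and of the last arc reversed. The connection has length at most
\[
\int\min\{1,\ve/R\}\,n(s)|y'|_b+\ve L_b(y_0),
\]
which tends to zero with $\ve$ by dominated convergence. So $g(b)<0$ in any case, which proves the second assertion.

Let now $\xi^\pm$ be $b$-minimizing. Then $y$ avoids the origin, so $g(b)<0$. Moreover, replacing $R$ by $R-1$ does not increase the length of a test path, and produces a path from $(T-1)\xi^-$ to $(T-1)\xi^+$ through the origin. Its length is at least $N(T-1)$, so $g(b)\ge-N$.
\end{proof}

The next three lemmata concern the tails of a path. They take the place of the decay estimates of \cite{BTV}.

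\begin{lemma}\label{lem:angle}
Let $b\le1$, and let $y$ be a compact arc on which $R$ is monotone and $R\ge T>0$. Then
\[
\int|s'|\le K+\sqrt K,\qquad\text{where }K:=\frac{E_b(y)}{b^2n_{\min}T}.
\]
\end{lemma}

\begin{proof}
Let $\Theta=\int|s'|$. Since $|y'|_b\le|R'|+R|s'|$,
\[
\Theta^2\le\int\frac{R^2|s'|^2}{|y'|_b}\int\frac{|y'|_b}{R^2}\le\frac{E_b(y)}{b^2n_{\min}}\cdot\frac{1+\Theta}{T}=K(1+\Theta).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:fast}
Consider a branch defined on $[R_0,+\infty)$, with $s(R)\to\xi$ and $n(\xi)<+\infty$. If $\xi$ is a local minimum point of $n$, then $E_\beta<+\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:plimit}, $F(R):=R\,(n(\xi)-p(R))$ is non-negative. For $R$ larger than some $T$ we have $n(\xi)\le n(s)$, and \eqref{eq:branch} gives
\[
\frac{\mathrm dF}{\mathrm dR}=n(\xi)-p-pw^2\le p\sqrt{1+w^2}-p-pw^2\le-\frac12pw^2 .
\]
Hence $\int_T^{+\infty}pw^2\dd R\le2F(T)$.
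\end{proof}

\begin{lemma}\label{lem:cut}
Consider a branch defined on $[R_0,+\infty)$, with $s(R)\to\xi$, $n(\xi)<+\infty$ and $E_\beta<+\infty$. Then $Ts(T)$ can be joined to $2T\xi$ in $\{R\ge T\}$ by a path such that, for every $b\le1$,
\[
L_b\le n(\xi)T+o(1)\qquad\text{as }T\to+\infty.
\]
\end{lemma}

\begin{proof}
We compress the whole tail radially. Let $\varphi(R)=2T-T^2/R$ for $R\ge T$, and consider the path $R\mapsto\varphi(R)s(R)$, which goes from $Ts(T)$ to $2T\xi$. We have $0<\varphi'\le1$, $\int_T^{+\infty}\varphi'=T$ and $\varphi^2/\varphi'\le4R^2$. Its length is therefore at most
\[
\int_T^{+\infty}n(s)\Big(\varphi'+\frac{\varphi^2}{2\varphi'}\Big|\frac{\mathrm ds}{\mathrm dR}\Big|^2\Big)\dd R
\le\int_T^{+\infty}n(s)\Big(\varphi'+\frac{2w^2}{\beta^2}\Big)\dd R .
\]
By \eqref{eq:branch} and \eqref{eq:plimit} we have $n(s)\le n(\xi)+pw^2/2$, and also $n(s)\le2p$ for large $R$. So the last integral is at most $n(\xi)T+C\int_T^{+\infty}pw^2\dd R$.
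\end{proof}

\section{Fast Minimizers}\label{sec:fast}

\begin{proposition}\label{prop:nec}
Let $y$ be a line from $\xi^-$ to $\xi^+$ with $\min|y|=1$ and $E_\beta(y)<+\infty$. Then $E_\beta(y)>0$ and
\[
g(b)\le\frac{b^2-\beta^2}{2\beta^2}E_\beta(y)\qquad\text{for every }b\in(0,1].
\]
\end{proposition}

\begin{proof}
Since $p$ is not constant, $E_\beta(y)=\int R\dd p>0$. Let $y_T$ be the arc of $y$ in $\{R\le T\}$. By \eqref{eq:plimit},
\[
L_\beta(y_T)=T\big(p^-(T)+p^+(T)\big)\le NT.
\]
By Lemma \ref{lem:cut} we complete $y_T$ to a test path with endpoints $2T\xi^\pm$. Then \eqref{eq:tangent} gives
\[
g(b)\le L_b(y_T)+NT+o(1)-2NT\le\frac{b^2-\beta^2}{2\beta^2}E_\beta(y_T)+o(1),
\]
and we let $T\to+\infty$.
\end{proof}

\begin{proposition}\label{prop:suff}
If \eqref{eq:slope2} holds, there is a line from $\xi^-$ to $\xi^+$ with $E_\beta<+\infty$.
\end{proposition}

\begin{proof}
There are $b_k\downarrow\beta$, with $b_k<1$, and test paths $y_k$ such that
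\begin{equation}\label{eq:almost}
L_{b_k}(y_k)-NT_k\le C(b_k-\beta).
\end{equation}
Prolonging $y_k$ by radial segments, we may assume $T_k\to+\infty$. Let $|y_k(0)|=1$. We may also assume that $R_k$ is monotone on each side of $0$. Indeed, replacing $R_k(\sigma)$ by $\min_{\tau\ge\sigma}R_k(\tau)$ for $\sigma\ge0$, and symmetrically for $\sigma\le0$, increases neither $R_k$ nor $|R_k'|$. Finally we parameterize $y_k$ so that $|y_k'|_{b_k}=1$.

Since $g(\beta)=0$, \eqref{eq:tangent} and \eqref{eq:almost} give
\[
0\le L_\beta(y_k)-NT_k\le C(b_k-\beta)-\frac{b_k^2-\beta^2}{2b_k^2}E_{b_k}(y_k).
\]
Therefore $E_{b_k}(y_k)$ is bounded. Applying Lemma \ref{lem:angle} between $\sigma$ and the corresponding endpoint, we get
\begin{equation}\label{eq:uniform}
|s_k(\sigma)-\xi^\pm|\le CR_k(\sigma)^{-1/2}\qquad\text{for }\pm\sigma\ge0 .
\end{equation}
In particular there is $R_0$ such that $n(s_k)\le N$ wherever $R_k\ge R_0$.

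By Lemma \ref{lem:g} the pair is $\beta$-inner, hence $b_k$-inner, so \eqref{eq:almost} gives the second assumption of Lemma \ref{lem:compact}. For $R_0\le T\le T_k$, the arc of $y_k$ in $\{R\le T\}$ is then minimal up to an error $o(1)$ independent of $T$. Comparison with two radial segments bounds its length by $2NT+o(1)$, which gives the first assumption. Thus a subsequence converges to a line $y$, which goes from $\xi^-$ to $\xi^+$ by \eqref{eq:uniform}.

It remains to estimate $E_\beta(y)$. We have
\[
|y'|_b-|R'|\le\frac{b^2R^2|s'|^2}{|y'|_b}\le2\big(|y'|_b-|R'|\big).
\]
On an interval where $R$ is monotone, $\int(|y'|_b-|R'|)$ is a length minus a boundary term, and so it is lower semicontinuous. Hence
\[
\int_\RR\big(|y'|_\beta-|R'|\big)\le\sup_k\frac{E_{b_k}(y_k)}{n_{\min}}<+\infty.
\]
Since $n(s)$ is bounded outside a compact arc, on which $E_\beta\le L_\beta<+\infty$, we conclude that $E_\beta(y)<+\infty$.
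\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If there is a line from $\xi^-$ to $\xi^+$, the pair is inner by \eqref{eq:plimit} and Corollary \ref{cor:blow}. This proves part 1. Part 4 follows from Lemma \ref{lem:fast}.

Suppose that there is a fast parabolic Morse minimizer. The pair is inner, so $g(\beta)\ge0$, and Proposition \ref{prop:nec} gives \eqref{eq:slope2}. It also gives $g(b)<0$ for $b<\beta$, so that $\alpha=\bar\alpha$ by Lemma \ref{lem:g}. Together with Proposition \ref{prop:suff}, this proves part 2 and the first half of part 3.

Let finally $\alpha=\bar\alpha<\hat\alpha$. By Lemma \ref{lem:g}, $-N\le g(b)<0$ for $b$ slightly smaller than $\beta$. In particular $g\not\equiv+\infty$, and so $0\le g(b)<+\infty$ for $b\ge\beta$. Near $\beta$, the function $g$ is thus finite and concave in $b^2$, hence Lipschitz continuous. This yields \eqref{eq:slope2}.
\end{proof}

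\section{Lowest Pairs}\label{sec:lowest}

\begin{proposition}\label{prop:lowest}
Let $(\xi^-,\xi^+)$ be a lowest inner pair. Assume that $\alpha=\bar\alpha$, or that one of $\xi^\pm$ is not a local minimum point. Then there is a line. If $\xi^\pm$ are isolated among minimizing configurations, there is a line from $\xi^-$ to $\xi^+$.
\end{proposition}

\begin{proof}
We choose $\beta_k\to\beta$ and $\xi_k^\pm\to\xi^\pm$ such that
\[
\beta_k\le\beta,\qquad n(\xi_k^\pm)\le n_\pm,\qquad D_{\beta_k}(\xi_k^-,\xi_k^+)<N .
\]
In the first case we take $\beta_k<\beta$ and $\xi_k^\pm=\xi^\pm$. In the second we take $\beta_k=\beta$ and move one endpoint so as to decrease $n$ strictly. Let $z_k$ be a geodesic for $\beta_k$ from $\xi_k^-$ to $\xi_k^+$.

\emph{Step 1: $z_k$ avoids the origin.} Otherwise Corollary \ref{cor:blow} provides a pair $(\eta^-,\eta^+)$ which is $\beta_k$-inner, hence $\beta$-inner, with
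\[
n(\eta^\pm)\le p_k^\pm(1)\le n(\xi_k^\pm)\le n_\pm .
\]
By \eqref{eq:two} we also have $n(\eta^-)+n(\eta^+)<N$. This is impossible, since $(\xi^-,\xi^+)$ is lowest.

\emph{Step 2: passing to the limit.} Let $\ve_k=\min|z_k|>0$. If $\ve_k\not\to0$, a subsequence converges to a path of length $N$ from $\xi^-$ to $\xi^+$ which avoids the origin. We prolong it by the two outward rays. The arc between $T\xi^-$ and $T\xi^+$ has length $NT=D_\beta(T\xi^-,T\xi^+)$, so we have a line from $\xi^-$ to $\xi^+$, and the proof is over.

Let then $\ve_k\to0$, and let $(s_k^\pm,p_k^\pm)$ now denote the branches of $y_k=z_k/\ve_k$. By \eqref{eq:p} we have $p_k^\pm\le n(\xi_k^\pm)\le n_\pm$, so Lemma \ref{lem:compact} provides a limit line $y$. Since $Rp^\pm(R)$ is the length of a branch up to the radius $R$, lower semicontinuity gives $p^\pm(\rho)\le\liminf_k p_k^\pm(R)$ whenever $1<\rho<R$. Letting $\rho\uparrow R$,
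\begin{equation}\label{eq:lsc}
p^\pm(R)\le\liminf_kp_k^\pm(R)\le n_\pm .
\end{equation}
By Corollary \ref{cor:blow}, the limits of $p^\pm$ at infinity are the values of $n$ at an inner pair. Since $(\xi^-,\xi^+)$ is lowest, we infer that $p^\pm(R)\to n_\pm$.

\emph{Step 3: the asymptotic directions.} Suppose, for instance, that $s^+(R)\not\to\xi^+$. For every small $\delta>0$ there are then $\rho_j\to+\infty$ with $|s^+(2\rho_j^2)-\xi^+|>\delta$. By \eqref{eq:lsc} and the convergence of $y_k$, we can choose $k_j\to\infty$ such that
\[
p^+_{k_j}(\rho_j)\ge p^+(\rho_j)-1/j,\qquad|\xi^+_{k_j}-\xi^+|<\delta,
\]
and $|s^+_{k_j}(R)-\xi^+|>\delta$ for some $R\ge\rho_j^2$. This branch ends in the direction $\xi_{k_j}^+$, so there is $R_j\ge\rho_j^2$ with $|s_{k_j}^+(R_j)-\xi^+|=\delta$. Both $p_{k_j}^+(\rho_j)$ and $p_{k_j}^+(R_j)$ tend to $n_+$. By Lemma \ref{lem:homothetic} there is a minimizing configuration at distance $\delta$ from $\xi^+$. As $\delta$ is arbitrarily small, $\xi^+$ is not isolated.
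\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lowest}]
The condition is sufficient by Proposition \ref{prop:lowest}, and necessary by parts 2--4 of Theorem \ref{thm:main}. Note that, for $V\in\cont^1(\sph)$, a minimizing configuration is a critical point, because its homothetic motion solves \eqref{eq:newton}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Moving on the unit sphere we get $D_b(\xi^-,\xi^+)\le b\pi\max n$. So there are no $b$-inner pairs for small $b$, and $\alpha^*<2$. By Lemma \ref{lem:basic} and the compactness of $\sph$, the set of inner pairs is compact, and it is non-empty exactly when $\alpha\le\alpha^*$.

We begin with part 2. Along any line $p^\pm\le\max n$, so Corollary \ref{cor:blow} excludes lines for $\alpha>\alpha^*$. Let $\alpha_\circ\le\alpha\le\alpha^*$, and take an inner pair which minimizes $n(\xi^-)+n(\xi^+)$. This pair is lowest. If both its points are local minima, then $\alpha\le\bar\alpha\le\alpha_\circ\le\alpha$. In all cases Proposition \ref{prop:lowest} applies.

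As for part 1, an inner pair provides a colliding minimizer. Let instead $\alpha>\alpha^*$. By Corollary \ref{cor:blow}, no geodesic has the origin as an interior point. By compactness and homogeneity there is $\kappa>0$ such that
\[
D_\beta(y_1,y_2)\le(1-\kappa)\big(D_\beta(y_1,0)+D_\beta(0,y_2)\big)\qquad\text{whenever }|y_1|=|y_2| .
\]
Let $x$ have finite action and vanish at an interior time. For small $\ve$, the component of $\{|x|<\ve\}$ containing that time has $|x|=\ve$ at both ends. Let $a_\ve\in(0,\act(x)]$ be the action of $x$ on it. We replace this arc by the zero-energy geodesic with the same endpoints, or delete it if they coincide. This saves at least $\kappa a_\ve$. By Lemma \ref{lem:p} the new arc also lies in $\{|x|\le\ve\}$, so both arcs last at most $C\ve^\alpha a_\ve$. A linear change of time of the whole path restores the original duration at a cost $O(\ve^\alpha a_\ve)$. For small $\ve$ the action has decreased, so $x$ is not a minimizer.
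\end{proof}

\section{The Threshold}\label{sec:threshold}

In this section $V$ is finite. We use Maderna's Hamilton--Jacobi equation on the sphere and its calibrating curves \cite{Mad}, together with a Busemann function as in \cite{PS}.

\begin{lemma}\label{lem:HJ}
The pair $(\xi^-,\xi^+)$ is $b$-inner if and only if there is a Lipschitz function $v$ on $\sph$ such that
\begin{equation}\label{eq:HJ}
v^2+b^{-2}|\nabla v|^2\le n^2\quad\text{a.e.},\qquad v(\xi^\pm)=\pm n_\pm .
\end{equation}
\end{lemma}

\begin{proof}
Let $W(y)=Rv(s)$. The inequality says that, at almost every point, $\mathrm dW(y')\le n(s)|y'|_b$ for all $y'$. Since $n$ is continuous, a local mollification shows that this is equivalent to $W(y_2)-W(y_1)\le D_b(y_1,y_2)$ for all $y_1,y_2$. Hence \eqref{eq:HJ} implies $D_b(\xi^-,\xi^+)\ge N$.

Conversely, let the pair be $b$-inner. The quantity $D_b(T\xi^-,y)-Tn_-$ is non-increasing in $T$ and at least $-D_b(0,y)$. Its limit $W(y)$ as $T\to+\infty$ is homogeneous of degree one and $1$-Lipschitz for $D_b$. The two rays form a geodesic, so $W(\xi^\pm)=\pm n_\pm$.
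\end{proof}

Let $\xi^-\ne\xi^+$ be global minimum points, at angular distance $\vartheta$, and let $\bar\beta(V)>0$ be the least $b$ for which they are $b$-inner. Such values of $b$ exist: for $b=\pi/\vartheta$ one can take $v=-n_{\min}\cos(\min\{\pi,b\operatorname{dist}(s,\xi^-)\})$. We have $\bar\alpha=\max\{0,2-2\bar\beta(V)\}$.

\begin{lemma}\label{lem:modulus}
Let $V$ and $\tilde V$ have global minima at $\xi^\pm$. If $\tilde V/\min\tilde V\ge\kappa^2\,V/\min V$ for some $\kappa\in(0,1)$, then
\[
\bar\beta(\tilde V)\le\frac{\pi}{2\arcsin\kappa}\,\bar\beta(V).
\]
\end{lemma}

\begin{proof}
We may assume $\min n=\min\tilde n=1$, so that $\kappa n\le\tilde n$. Let $v$ satisfy \eqref{eq:HJ} with $b=\bar\beta(V)$. After a truncation, $|v|\le1$. Set $\psi=\arcsin(\kappa v)$, $\lambda=\pi/(2\arcsin\kappa)$ and $\tilde v=\sin(\lambda\psi)$. Then $\tilde v(\xi^\pm)=\pm1$, and $\cos^2\psi\,|\nabla\psi|^2\le b^2(\tilde n^2-\sin^2\psi)$. Since $0\le\cos(\lambda\psi)\le\cos\psi$ and $\tilde n\ge1$,
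\[
|\nabla\tilde v|^2\le\lambda^2b^2\cos^2(\lambda\psi)\Big(1+\frac{\tilde n^2-1}{\cos^2\psi}\Big)\le\lambda^2b^2(\tilde n^2-\tilde v^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Since $\hat\alpha=2$, the first assertion follows from Theorem \ref{thm:main}. By Lemma \ref{lem:modulus}, $\bar\alpha$ is continuous in $V$. Hence the boundary of $\mathrm{In}=\{\alpha\le\bar\alpha\}$ is $\{\alpha=\bar\alpha\}$.
\end{proof}

For the examples we take $\xi^\pm=\pm e_d$ and write $z=s_d$. We start from a function $v=f(z)$ of class $\cont^{1,1}$, with $f(-1)<0<f(1)$, and define $V$ by
\begin{equation}\label{eq:example}
2V=v^2+\beta^{-2}|\nabla v|^2=f^2+\beta^{-2}(1-z^2)f'^2 .
\end{equation}
In all the cases below $V$ is positive, and the pair is inner by Lemma \ref{lem:HJ}. For $W=Rv$, equality holds in $\mathrm dW(y')\le n|y'|_\beta$ along a path with $|y'|_\beta=1$ if and only if
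\begin{equation}\label{eq:flow}
R'=\frac{v}{n},\qquad s'=\frac{\nabla v}{\beta^2nR}.
\end{equation}
The solutions of \eqref{eq:flow} are therefore geodesics, and $p=v$ along them. They run along meridians and, where $f'>0$, they satisfy
\begin{equation}\label{eq:meridian}
\frac{\mathrm d\log R}{\mathrm dz}=\frac{\beta^2f}{(1-z^2)f'}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:open}]
An inner pair consists of two distinct critical points. If $\xi^\pm$ are the only ones, $(\xi^-,\xi^+)$ is thus lowest whenever it is inner. One of the two is the unique maximum point, which is not a local minimum. So Theorems \ref{thm:main} and \ref{thm:lowest} give the first assertion.

The only critical points of $V_0$ are $\pm e_d$, and they are non-degenerate. Moreover $V_0$ has the form \eqref{eq:example} with $f=\sqrt2(1+2z)$ and $\beta^2=4/5$. By \eqref{eq:meridian},
\[
R=(1-z)^{-3/5}(1+z)^{-1/5}
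\]
describes a line from $-e_d$ to $e_d$, and $E_\beta=\int R\dd v<+\infty$. By Theorem \ref{thm:main}, $\bar\alpha=2-2\beta=2-4/\sqrt5$.

Fix $\delta>0$. If $V$ is close to $V_0$ in $\cont^2$, its only critical points are $\Phi(\pm e_d)$, for some diffeomorphism $\Phi$ of $\sph$ which is $\cont^2$-close to the identity. Write $V\circ\Phi=e^{2u}V_0$. Then $u$ is small in $\cont^2$ and $\nabla u(\pm e_d)=0$, so that $|v\nabla u|\le\delta|\nabla v|$. Therefore $e^uv$ satisfies \eqref{eq:HJ} for $V\circ\Phi$ with $b=(1+\delta)\beta$, and $(e^uv)\circ\Phi^{-1}$ satisfies it for $V$ with $b=(1+\delta)^2\beta$. For small $\delta$, the threshold of $V$ is then at least $\alpha_0$.
\end{proof}

\begin{remark}
In the same way, $f=\sqrt2\,z$ shows that $V=1+\mu(1-s_d^2)$, with $\mu>0$, has $\bar\alpha=2-2/\sqrt{1+\mu}$. For the planar potential $2-\cos2\vartheta$, whose threshold is located in $(0.5,1)$ in \cite[Section 2]{BTV}, this gives $\bar\alpha=2-2/\sqrt3$.
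\end{remark}

\begin{proposition}\label{prop:examples}
Let $d\ge2$, $\alpha\in(0,2)$ and $\xi^\pm=\pm e_d$. Each of the following situations occurs for a potential such that the pair is inner, but there is no parabolic Morse minimizer from $\xi^-$ to $\xi^+$.
\begin{enumerate}
\item $V$ is a polynomial, $\xi^\pm$ are non-degenerate local minima, and $\alpha=\bar\alpha=\hat\alpha$.
\item $V\in\cont^{1,1}(\sph)$, $\xi^\pm$ are non-degenerate local minima, $\alpha=\bar\alpha=\hat\alpha$ and $\gamma(\alpha)=0$.
\item $V$ is smooth, $\xi^-$ is a non-degenerate local minimum and $\xi^+$ is a non-degenerate local maximum.
\end{enumerate}
\end{proposition}

\begin{proof}
In \eqref{eq:example} we take $f=\frac12+z^3$ in the first case and $f=\frac12+z|z|$ in the second. In the third we modify $\frac12+z^3$ near $z=1$, keeping it smooth and increasing, so that $0<f'(1)<\beta^2f(1)$. The nature of $\xi^\pm$ is read from the formula $\mathrm dV/\mathrm dz=f'(f\mp\beta^{-2}f')$ at $z=\pm1$. In all cases $\nabla v=0$ and $v=n=\frac12$ on the equator $\{z=0\}$.

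Suppose that $y$ is a line from $\xi^-$ to $\xi^+$, and let $R_0\eta$ be one of its points with $\eta$ on the equator. By Lemmata \ref{lem:fast} and \ref{lem:angle}, $T|s^-(T)-\xi^-|^2\to0$ as $T\to+\infty$. So the increment of $W$ from $Ts^-(T)$ to $R_0\eta$ is $Tn_-+R_0n(\eta)+o(1)$. By Lemma \ref{lem:p} and \eqref{eq:plimit}, the length of the same arc is at most $Tn_-+R_0n(\eta)$. Hence $y$ solves \eqref{eq:flow} up to $R_0\eta$. But then $s$ cannot reach the equator, where the Lipschitz vector field $\nabla v$ vanishes. This is a contradiction.

Consider now the first two cases. By \eqref{eq:meridian}, a solution of \eqref{eq:flow} in $\{0<z<1\}$ is a branch from the origin to infinity, asymptotic to $\xi^+$. It has $0<E_\beta<+\infty$ by Lemma \ref{lem:fast}, and its length up to the radius $T$ is $Tv\le Tn_+$. By \eqref{eq:tangent} and Lemma \ref{lem:cut}, for $b<\beta$ and $T$ large,
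\[
D_b(0,2T\xi^+)\le2Tn_++\frac{b^2-\beta^2}{2\beta^2}E_\beta+o(1)<2Tn_+ .
\]
Thus $\hat\alpha\le\alpha$, and so $\alpha=\bar\alpha=\hat\alpha$.

In the second case, take a solution of \eqref{eq:flow} in $\{-1<z<0\}$ with $\min R=1$. It comes from infinity in the direction $\xi^-$, and $R\le C|z|^{-\beta^2/4}$ as $z\uparrow0$. We follow it up to $z=-\delta$, move along the meridian at constant $R$ to $z=\delta$, and continue along a solution of \eqref{eq:flow}. For large $T$, the part of this path in $\{R\le T\}$ has length at most $NT+C\delta^{1-\beta^2/4}$. Completing it by Lemma \ref{lem:cut}, we get $0\le g(\beta)\le C\delta^{1-\beta^2/4}$ for all small $\delta$. Hence $\gamma(\alpha)=0$.
\end{proof}

\appendix
\section{Action and Length}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
(1) Near a regular point $y_1$ the function $n(s)$ is bounded, so $D_b(y_1,y)\le C|y-y_1|$. The claim follows from the triangle inequality and \eqref{eq:D}.

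(2) The functional $L_b$ is the supremum over $j$ of the lengths with the continuous weights $\min\{n(s),j,jR\}$, each of which is lower semicontinuous. Moreover $L_b\le\max\{1,b/b_k\}L_{b_k}$. Since $L_b$ controls the Euclidean length, a minimizing sequence with fixed endpoints can be parameterized on $[0,1]$ with bounded Lipschitz constants, and Ascoli's theorem provides a minimizer.

(3) We have $\frac12|\dot x|^2+V(x)\ge\sqrt{2V(x)}\,|\dot x|=n(s)|\dot y|_\beta$. Where $V(x)$ is finite, equality holds exactly when $|\dot x|^2=2V(x)$. In particular, if $\act(x)<+\infty$, the continuous path $y$ is locally absolutely continuous off the origin and has integrable derivative there, so it is absolutely continuous.

Conversely, let $y$ have finite length and $|y'|_\beta=1$. Then $y(\sigma)$ is regular for a.e.\ $\sigma$. The time $t(\sigma)=\int r^\alpha\dd\sigma/n(s)$ is Lipschitz continuous with a.e.\ positive derivative, so its inverse is absolutely continuous. In this time $|\dot x|^2=2V(x)$ and $n(s)\dd\sigma=|\dot x|^2\dd t$. Hence $x\in H^1$ and $\act(x)=L_\beta(y)$. Since $\beta^2R^2|s'|^2=r^2|\dot s|^2/|\dot x|^2$, we also get $E_\beta(y)=\int r^2|\dot s|^2\dd t$.
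\end{proof}

\end{document}
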